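\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\ex}{ex}

\title{The Complexity of Resilience for Homomorphism-Closed\\ Digraph Queries under Set Semantics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the resilience problem for all queries on directed graphs that are preserved under homomorphisms. For such a query $\mu$, the problem asks for the least number of arcs whose deletion from a given digraph makes $\mu$ false. It is easy if $\mu$ is constant or asks for an arc, a loop, or a closed walk of length two. We show that in every other case it is NP-hard to approximate within some constant factor, even for digraphs of bounded degree without multiple arcs. Bodirsky and Semani\v{s}inov\'a obtained a dichotomy for finite unions of conjunctive queries, for exact computation, and for inputs with multiplicities; our result removes all three restrictions. The border is described by a structural condition: a query is hard if some weighted digraph has an automorphism that fixes no connected component of its space of optimal solutions.
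\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{resilience} of a database with respect to a Boolean query $\mu$ is the least number of tuples whose deletion makes $\mu$ false. Freire, Gatterbauer, Immerman, and Meliou~\cite{FGIM15} began the study of how the complexity of computing this number depends on $\mu$. The problem has two versions. Under \emph{set semantics} every tuple occurs once. Under \emph{bag semantics} tuples have multiplicities, which act as deletion costs. Hardness under set semantics is the stronger statement, and some conjunctive queries are tractable for sets but NP-hard for bags~\cite{MG23}.

Self-join-free conjunctive queries have been classified under both semantics~\cite{FGIM15,MG23}, and certain queries with one repeated relation symbol under set semantics~\cite{FGIM20}. Under bag semantics, resilience for unions of conjunctive queries can be translated into valued constraint satisfaction~\cite{BSL24}. Bodirsky and Semani\v{s}inov\'a~\cite{BS26} used this translation to prove a P versus NP-complete dichotomy for all unions of conjunctive queries over one binary relation symbol $R$. Among unions of connected queries, their tractable cases are, up to equivalence,
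\[
\mu_e:=\exists x,y\;R(x,y),\qquad
\mu_c:=\exists x,y\;\bigl(R(x,y)\wedge R(y,x)\bigr),\qquad
\mu_\ell:=\exists x\;R(x,x).
\]
Their reductions use multiplicities to make tuples too expensive to delete. They also use the finiteness of the union, to obtain a dual structure with an oligomorphic automorphism group and to select a suitable member of the union.

We show that neither assumption is needed, and that the hard cases remain hard to approximate. A query is \emph{homomorphism-closed} if it holds in $H$ whenever it holds in a digraph with a homomorphism to $H$.

\begin{theorem}\label{thm:informal}
Let $\mu$ be a non-constant homomorphism-closed query on digraphs. If $\mu$ is equivalent to $\mu_e$, $\mu_c$, or $\mu_\ell$, then its resilience problem is in P under set and bag semantics. Otherwise, there is $\varepsilon>0$ such that resilience for $\mu$ is NP-hard to approximate within a factor $1+\varepsilon$, even under set semantics and on digraphs of bounded degree.
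\end{theorem}

Homomorphism-closed queries are the finite or infinite unions of conjunctive queries. They include all Datalog queries, and their resilience problems include feedback arc set and arc deletion to $k$-colourability. We do not assume that $\mu$ is connected, or even decidable. Queries of this generality have been studied for probabilistic query evaluation by Amarilli and Ceylan~\cite{AC22}. To our knowledge, the classification under set semantics is new already for finite unions.

Theorem~\ref{thm:informal} also belongs to the theory of graph modification. Lewis and Yannakakis~\cite{LY80} proved that vertex deletion is NP-hard for every non-trivial hereditary property, and Yannakakis~\cite{Yan81} asked for general results on edge deletion. Two earlier results are closest to ours.
\begin{itemize}
\item Alon, Shapira, and Sudakov~\cite{ASS09} proved hardness, with additive error $n^{2-\delta}$ on $n$ vertices, for non-trivial monotone properties of \emph{undirected} graphs that hold for all bipartite graphs. This gives the NP-hardness part of the undirected analogue of Theorem~\ref{thm:informal}. For a single forbidden undirected subgraph, the classification was completed in~\cite{GLS23,GH26}.
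\item Jonsson and Krokhin~\cite{JK07} proved NP-hardness of the maximum $H$-colourable subdigraph problem for every \emph{finite} loopless digraph $H$ with an arc. Jonsson, Krokhin, and Kuivinen~\cite{JKK09} proved hardness of approximation with bounded occurrences. Corollary~\ref{cor:H} extends this to infinite $H$, where exactly two new tractable cases appear.
\end{itemize}

The proof has three ingredients. The first is a reduction from weighted to unweighted digraphs that works for all homomorphism-closed queries (Theorem~\ref{thm:weights}). It builds on the idea of replacing weights by pseudorandom bipartite graphs, as in Crescenzi, Silvestri, and Trevisan~\cite{CST01}. The second is a hardness condition, which we call a \emph{twist} (Theorem~\ref{thm:twist}). It is related to the max-cut condition for finite-valued constraint languages~\cite{TZ16} and to the use of homomorphism complexes in~\cite{MO25}. The reduction is from Label Cover, in the style of~\cite{BBKO21}, and its decoding adapts the winding-number argument of Krokhin and Opr\v{s}al~\cite{KO19}. The third ingredient is a proof that every query outside our list has a twist. It uses affine groups over finite fields and a Fourier estimate of the kind familiar from quasirandom groups~\cite{Gow08}.

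Twists take the place of the pp-constructions in~\cite{BS26}; we do not extend the algebraic statements of that paper, and we do not classify larger signatures. Homomorphism-closure cannot be weakened to monotonicity in Theorem~\ref{thm:informal}, as the tractable query ``some vertex has two distinct out-neighbours'' shows.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$. Composition of maps is written by juxtaposition, so $a\gamma$ is the map $v\mapsto a(\gamma(v))$. Expectations over finite sets refer to the uniform distribution.

\subsection{Queries and resilience}

A \emph{digraph} $G$ consists of a non-empty vertex set $V(G)$ and a set of \emph{arcs} $E(G)\subseteq V(G)^2$. Digraphs are finite unless stated otherwise. A \emph{digon} consists of two distinct vertices and both arcs between them. An \emph{oriented graph} is a digraph without loops and digons. A \emph{link} is an unordered pair of distinct vertices joined by at least one arc, and the \emph{degree} of a vertex is the number of links that contain it.

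A \emph{query} is an isomorphism-invariant property of digraphs, and we identify equivalent queries. If a query holds in all digraphs, then resilience is undefined. We exclude this case: \emph{from now on, $\mu$ is a homomorphism-closed query that fails in some digraph.} A digraph in which $\mu$ fails is called \emph{$\mu$-free}. Every digraph with a homomorphism to a $\mu$-free digraph is $\mu$-free. In particular, this applies to subgraphs of $\mu$-free digraphs and to digraphs without arcs.

The \emph{resilience} $\res(G)$ is the least number of arcs whose deletion makes $G$ $\mu$-free. The \emph{resilience problem} under set semantics asks, given $G$ and an integer $u$, whether $\res(G)\le u$. Under bag semantics each arc has a multiplicity, which is the cost of deleting it.

\begin{definition}
The query $\mu$ is \emph{gap-hard} if there are $\varepsilon>0$ and $\Delta$ such that the following problem is NP-hard. Given an integer $u$ and a loopless digraph $G$ with at least one arc and maximum degree at most $\Delta$, distinguish between
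\[
\res(G)\le u\qquad\text{and}\qquad \res(G)\ge u+\varepsilon|E(G)|.
\]
\end{definition}

Since $0\le\res(G)\le|E(G)|$, gap-hardness implies that both $\res(G)$ and $|E(G)|-\res(G)$ are NP-hard to approximate within some constant factor.

\subsection{Weighted digraphs and assignments}

A \emph{weighted digraph} $J$ is a loopless digraph with a positive weight $w(e)$ on each link $e$. Weights are integers, except inside the proof of Theorem~\ref{thm:weights}. An arc has the weight of its link, so the two arcs of a digon have equal weights. The total weight of all arcs is denoted by $w(J)$. Automorphisms of $J$ are required to preserve weights.

An \emph{assignment} for $J$ is a map $a\colon V(J)\to V(H)$, where $H$ is any $\mu$-free digraph, called the \emph{target}. It \emph{keeps} the arcs of $J$ that it maps to arcs of $H$. Let $k_a(e)\in\{0,1,2\}$ be the number of kept arcs on the link $e$, and put
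\[
\val_J(a):=\sum_e w(e)k_a(e),\qquad \opt(J):=\max_a\val_J(a),\qquad \res(J):=w(J)-\opt(J).
\]
The maximum ranges over all targets and all assignments. An assignment that attains it is \emph{optimal}. The kept arcs form a $\mu$-free spanning subgraph of $J$, and every such subgraph arises in this way from the identity map. Hence $\opt(J)$ is the largest weight of a $\mu$-free spanning subgraph, and for unit weights the two definitions of $\res$ agree.

\subsection{Blow-ups}

For a non-empty finite set $\Omega$, the \emph{blow-up} $J[\Omega]$ has vertex set $V(J)\times\Omega$. For each arc $(u,v)$ of $J$ it has all arcs from $\{u\}\times\Omega$ to $\{v\}\times\Omega$, with the weight of $(u,v)$. If $a$ is an assignment for $J[\Omega]$ and $t\colon V(J)\to\Omega$, then the assignment $a^t\colon v\mapsto a(v,t(v))$ for $J$ is a \emph{transversal} of $a$.

\begin{lemma}\label{lem:blowup}
We have $\opt(J[\Omega])=|\Omega|^2\opt(J)$. An assignment $a$ for $J[\Omega]$ is optimal if and only if all its transversals are optimal. In this case, for every link $\{u,v\}$ of $J$, all $p,p'\in\{u\}\times\Omega$, and all $q,q'\in\{v\}\times\Omega$,
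\begin{equation}\label{eq:rect}
k_a(\{p,q\})+k_a(\{p',q'\})=k_a(\{p,q'\})+k_a(\{p',q\}).
\end{equation}
\end{lemma}

\begin{proof}
We have $\val_{J[\Omega]}(a)=|\Omega|^2\,\E_t\val_J(a^t)$. An optimal assignment for $J$ lifts to $J[\Omega]$ by ignoring the second coordinate. This proves the first two statements. For the last, take four transversals that agree outside $\{u,v\}$ and use the four pairs in~\eqref{eq:rect}. They have equal values. When we subtract the values for the right side from those for the left side, the contributions of all links other than $\{u,v\}$ cancel.
\end{proof}

\subsection{Walks and twists}

Two assignments $a,b$ for $J$ with the same target define an assignment $\langle a,b\rangle$ for $J[\{0,1\}]$, by $(v,0)\mapsto a(v)$ and $(v,1)\mapsto b(v)$. Its transversals are the \emph{mixtures} of $a$ and $b$. The \emph{excess} of the pair is
\[
\ex(a,b):=4\opt(J)-\val_{J[\{0,1\}]}(\langle a,b\rangle).
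\]
By Lemma~\ref{lem:blowup}, this is an integer between $0$ and $4\opt(J)$, and it is zero if and only if all mixtures of $a$ and $b$ are optimal. Moreover, $\ex(a,b)=\ex(b,a)=\ex(a\gamma,b\gamma)$ for every automorphism $\gamma$ of $J$.

A \emph{walk} of length $L\ge1$ is a sequence $(a_0,\dots,a_L)$ of assignments with a common target. Its excess is $\sum_{i<L}\ex(a_i,a_{i+1})$. We write $a\sim b$ if there is a walk of excess zero from $a$ to $b$. This is an equivalence relation on the optimal assignments with a given target, and $a\sim b$ implies $a\gamma\sim b\gamma$.

\begin{definition}\label{def:twist}
A \emph{twist} for $\mu$ is a weighted digraph $J$ together with an automorphism $\gamma$ such that no optimal assignment $a$ for $J$, with any target, satisfies $a\sim a\gamma$.
\end{definition}

\begin{example}
Let $\mu$ state that the underlying graph is not bipartite. Let $J$ be a digon on $\{u,v\}$, and let $\gamma$ exchange $u$ and $v$. Fix a bipartition of the target. If $\ex(a,b)=0$, then $a(u)$ and $b(u)$ are both adjacent to $a(v)$, so they lie on the same side. For optimal $a$, the vertices $a(u)$ and $a\gamma(u)$ lie on different sides. Thus $(J,\gamma)$ is a twist.
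\end{example}

\subsection{Networks}

The following construction represents walks inside a weighted digraph. Fix $J$ and an integer $L\ge3$. We start with a finite set $U$ and a family of injective maps $V(J)\to U$, called \emph{ports}. We require that any two ports $P,Q$ either have disjoint images or satisfy $Q=P\gamma$ for an automorphism $\gamma$ of $J$.

A \emph{connector} from a port $P$ to a port $Q$ has \emph{layers} $P_0=P,P_1,\dots,P_L=Q$, where $P_1,\dots,P_{L-1}$ map $V(J)$ bijectively onto pairwise disjoint sets of new vertices. For each $i<L$, it contains a copy of $J[\{0,1\}]$ in which $(v,0)$ is $P_i(v)$ and $(v,1)$ is $P_{i+1}(v)$. A \emph{network} is a union of finitely many connectors, each with its own new vertices and a positive integer \emph{multiplicity}. The weights in a connector are multiplied by its multiplicity, and the weights of coinciding links are added.

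Since $L\ge3$, two copies of $J[\{0,1\}]$ can share a link only inside a layer. By the condition on ports, they then have the same arcs on this link. So a network is a weighted digraph.

An assignment $b$ for a network gives a walk $(bP_0,\dots,bP_L)$ on each connector. Let $\ex(b)$ be the sum of the excesses of these walks, counted with multiplicities. Then
\begin{equation}\label{eq:network}
\val(b)=C-\ex(b),
\end{equation}
where $C$ is $4L\opt(J)$ times the sum of the multiplicities.

\section{Complexity Dichotomy for Homomorphism-Closed Digraph Queries}\label{sec:main}

Let $\bot$ be the query that is always false. Our main result is the following refinement of Theorem~\ref{thm:informal}. Its two cases are disjoint without any complexity-theoretic assumption.

\begin{theorem}\label{thm:main}
Let $\mu$ be a homomorphism-closed query that fails in some digraph. Then exactly one of the following holds.
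\begin{enumerate}
\item $\mu$ is one of $\bot$, $\mu_e$, $\mu_c$, $\mu_\ell$, and its resilience problem is in P under set and bag semantics.
\item $\mu$ has a twist, and $\mu$ is gap-hard.
\end{enumerate}
\end{theorem}

If $\mu$ can be evaluated in polynomial time, then its resilience problem is in NP. This gives the first consequence.

\begin{corollary}
For every union of conjunctive queries and every Boolean Datalog query over $\{R\}$, the resilience problem is either in P under both set and bag semantics, or NP-complete under both.
\end{corollary}

The second consequence is the case of the query ``there is no homomorphism to $H$''.

\begin{corollary}\label{cor:H}
Let $H$ be a finite or infinite digraph. The largest number of arcs in a subgraph of a given digraph that maps homomorphically to $H$ can be computed in polynomial time if
\begin{itemize}
\item $H$ has a loop or has no arc,
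\item $H$ is an oriented graph that contains every finite tournament, or
\item $H$ contains arbitrarily large sets of vertices that are pairwise joined by digons.
\end{itemize}
In all other cases, this number is NP-hard to approximate within some constant factor, even on digraphs of bounded degree without multiple arcs.
\end{corollary}

The proof of Theorem~\ref{thm:main} is organized as follows. Section~\ref{sec:weights} removes weights, and Section~\ref{sec:hard} uses this to show that a twist implies gap-hardness. In Section~\ref{sec:notwist} we show that, in the absence of twists, symmetric instances have symmetric optimal solutions. For blow-ups of Paley tournaments, these solutions contain any prescribed oriented graph, provided that a single arc is $\mu$-free. A similar argument in characteristic two deals with digons. We first treat the four tractable queries; the formulas for their resilience are well known.

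\begin{lemma}\label{lem:easy}
If $\mu\in\{\bot,\mu_e,\mu_c,\mu_\ell\}$, then the resilience problem for $\mu$ is in P under both semantics, and $\mu$ has no twist.
\end{lemma}

\begin{proof}
For $\bot$ we delete nothing, for $\mu_e$ all arcs, and for $\mu_\ell$ all loops. For $\mu_c$ we delete all loops and a cheaper arc of each digon.

Let $\gamma$ be an automorphism of a weighted digraph $J$. For $\bot$ and $\mu_e$, some constant assignment $a$ is optimal, and $a\gamma=a$. For the other two queries, let $G$ be the network with $U=V(J)$ and one connector from the identity to $\gamma$. For $\mu_\ell$, the digraph $G$ is $\mu$-free. For $\mu_c$, deleting one arc from each digon of $G$ gives a $\mu$-free digraph. In both cases the identity map keeps, on each link, as many arcs as any assignment can. The walk on the connector therefore has excess zero, and it leads from some $a$ to $a\gamma$.
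\end{proof}

\section{From weighted digraphs to set semantics}\label{sec:weights}

We represent a link of small weight by a pseudorandom bipartite graph of small density.

\begin{lemma}\label{lem:Q}
Let $W$ be a positive integer and $\eta>0$. There is a positive multiple $N$ of $W$ such that for each $p\in\{1/W,2/W,\dots,1\}$ there is a set $Q\subseteq[N]^2$ with $|Q|=pN^2$ and
\[
|Q\cap(X\times Y)|\le p|X||Y|+\eta N^2\qquad\text{for all }X,Y\subseteq[N].
\]
\end{lemma}

\begin{proof}
Choose $Q$ uniformly among the sets of size $pN^2$. By Hoeffding's inequality for sampling without replacement~\cite{Hoe63}, a fixed pair $X,Y$ violates the bound with probability at most $\exp(-2\eta^2N^2)$. There are $4^N$ pairs, so every sufficiently large multiple of $W$ works.
\end{proof}

\begin{theorem}\label{thm:weights}
For all positive integers $\Delta,W$ and every $\delta>0$, there are positive integers $\rho,\Delta'$ and a polynomial-time algorithm with the following property. Given a weighted digraph $J$ with maximum degree at most $\Delta$ and weights in $[W]$, it computes a loopless digraph $G$ with maximum degree at most $\Delta'$ such that $|E(G)|=\rho\,w(J)$ and
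\[
\rho\res(J)-\delta|E(G)|\le\res(G)\le\rho\res(J).
\]
\end{theorem}

\begin{proof}
We may assume that $J$ has an arc. Greedily colour the links of $J$ with $r:=2\Delta^2$ colours so that distinct links of the same colour are disjoint and are not joined by a link. Fix an order of the two ends of each link. Let $J_0$ be $J$ with the weights $p_e:=w(e)/W$.

We treat one colour at a time. For $c\in[r]$, we define a weighted digraph $J_c$ on $V(J)\times[N_1]\times\dots\times[N_c]$. Each of its links lies \emph{over} a link of $J$, by projection to the first coordinate. Given $J_{c-1}$, put
\[
n:=N_1\cdots N_{c-1},\qquad T:=4^{\Delta n^2},\qquad \eta:=\frac{\delta}{2rWT^2},
\]
and let $N=N_c$ be given by Lemma~\ref{lem:Q}. Start with the blow-up $J_{c-1}[[N]]$. For each link $e$ of colour $c$, let $Q_e\subseteq[N]^2$ be the set of density $p_e$ from the lemma. Among the links over $e$, retain those whose pair of last coordinates lies in $Q_e$, with all their arcs, and give them weight $1$. The result is $J_c$.

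Before this step the links over $e$ have weight $p_e$, so $w(J_c)=N^2w(J_{c-1})$.

\medskip\noindent\textbf{Claim.} $\opt(J_{c-1})\le N^{-2}\opt(J_c)\le\opt(J_{c-1})+\frac{\delta}{r}\,w(J_{c-1})$.

\medskip
For the first inequality, lift an optimal assignment by ignoring the last coordinate. For the second, let $S$ be a $\mu$-free spanning subgraph of $J_c$ of largest weight. Let $B(v,i)$ be the set of the $n$ vertices with first coordinate $v$ and last coordinate $i$. For $t\colon V(J)\to[N]$, let $S_t$ be the subgraph of $S$ induced on $\bigcup_vB(v,t(v))$. By forgetting the last coordinate, we view $S_t$ as a $\mu$-free subgraph of $J_{c-1}$, with the weights of $J_{c-1}$.

Choose $t$ uniformly at random. Over a link of colour other than $c$, the expected weight of $S_t$ is $N^{-2}$ times the weight of $S$. We now improve $t$ on the links of colour $c$.

Let $e=\{u,v\}$ have colour $c$, with $u$ its first end. Call $i,i'\in[N]$ \emph{equivalent at $u$} if, for each neighbour $u'\ne v$ of $u$ in $J$, the sets $B(u,i)$ and $B(u,i')$ have the same arcs in $S$ to and from $B(u',t(u'))$, after last coordinates are forgotten. Define equivalence at $v$ in the same way. Each of these relations has at most $T$ classes. Let $h(i,j)\le2n^2$ be the number of arcs of $S$ between $B(u,i)$ and $B(v,j)$; it is zero for $(i,j)\notin Q_e$. For a class $X$ at $u$ and a class $Y$ at $v$, let $h^*(X,Y)$ be the maximum of $h$ on $X\times Y$. If $(t(u),t(v))\in X\times Y$, replace this pair by one in $X\times Y$ that attains the maximum. Doing so for all links of colour $c$ simultaneously gives a map $t'$.

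By the choice of the colouring, none of the neighbours $u'$ used to define the classes is an end of a link of colour $c$. Hence $S_{t'}$ and $S_t$ agree over all links of other colours. Moreover, $(t(u),t(v))$ is independent of the classes at $u$ and $v$. Conditional on these classes, the expected weight of $S_{t'}$ over $e$ is
\begin{align*}
N^{-2}\sum_{X,Y}p_e|X||Y|\,h^*(X,Y)
&\ge N^{-2}\sum_{X,Y}|Q_e\cap(X\times Y)|\,h^*(X,Y)-2n^2T^2\eta\\
&\ge N^{-2}\sum_{i,j}h(i,j)-\frac{\delta}{r}\cdot\frac{n^2}{W}.
\end{align*}
Here $\sum_{i,j}h(i,j)$ is the weight of $S$ over $e$, and the weight of $J_{c-1}$ over $e$ is at least $n^2/W$. Summing over all links shows that the expected weight of $S_{t'}$ is at least $N^{-2}\opt(J_c)-\frac{\delta}{r}w(J_{c-1})$. This proves the claim.

\medskip
All weights in $G:=J_r$ equal $1$. By the claim,
\[
\frac{\opt(J)}{w(J)}\le\frac{\opt(G)}{|E(G)|}\le\frac{\opt(J)}{w(J)}+\delta.
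\]
This gives the statement with $\rho:=(N_1\cdots N_r)^2/W$ and $\Delta':=\Delta N_1\cdots N_r$. The numbers $N_c$ and the finitely many sets from Lemma~\ref{lem:Q} depend only on $\Delta$, $W$, and $\delta$, so the construction takes polynomial time.
\end{proof}

\section{Hardness for queries with a twist}\label{sec:hard}

An instance of \emph{Label Cover} with $n$ labels consists of a bipartite graph with parts $X,Y$, edge set $\mathcal E\subseteq X\times Y$, and no isolated vertices, together with a map $\pi_e\colon[n]\to[n]$ for each edge $e$. A labelling $\sigma\colon X\cup Y\to[n]$ \emph{satisfies} $e=(x,y)$ if $\pi_e(\sigma(x))=\sigma(y)$. We use the following standard consequence of the PCP theorem~\cite{ALMSS98} and parallel repetition~\cite{Raz98}. The degree bound comes from starting with formulas in which each variable occurs five times~\cite{Fei98}.

\begin{theorem}[\cite{ALMSS98,Fei98,Raz98}]\label{thm:LC}
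For every $\eta>0$ there are $n$ and $d$ such that, for Label Cover instances with $n$ labels and maximum degree at most $d$, it is NP-hard to distinguish whether some labelling satisfies all edges or every labelling satisfies at most $\eta|\mathcal E|$ edges.
\end{theorem}

\begin{theorem}\label{thm:twist}
If $\mu$ has a twist, then $\mu$ is gap-hard.
\end{theorem}

The idea is that passing from $a$ to $a\gamma$ has a least cost $c>0$. We build a network that is covered evenly by such passages. In a solution that pays exactly $c$ for each of them, the costs define winding numbers, and these single out boundedly many labels.

\begin{proof}
Let $(J,\gamma)$ be a twist, and let $m$ be the order of $\gamma$. We have $\opt(J)\ge1$, since otherwise all walks have excess zero. Call a walk $(a_0,\dots,a_L)$ \emph{twisted} if $a_L=a_0\gamma$ and $L>4\opt(J)$. Let $c$ be the least excess of a twisted walk, over all lengths and targets. Then $c\ge1$ by Definition~\ref{def:twist}. A walk $(a,\dots,a,a\gamma)$ with $a$ optimal shows that $c\le4\opt(J)$.

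Fix a twisted walk $(a_0,\dots,a_L)$ of excess $c$. As $L>c$, one of its steps has excess zero, so some $a_i$ is optimal. After replacing the walk by $(a_i,\dots,a_L,a_1\gamma,\dots,a_i\gamma)$, we may assume that $a_0$ is optimal. Take $n$ and $d$ from Theorem~\ref{thm:LC} for $\eta:=1/(3mc)$. All these data depend only on the twist.

\medskip\noindent\textbf{The reduction.}
For $I\subseteq[n]$, let $\one_I\in\Z_m^n$ be the indicator vector of $I$, and let $\one:=\one_{[n]}$. Given a Label Cover instance, we create ports $P_{z,s}$ for $z\in X\cup Y$ and $s\in\Z_m^n$. The ports with $s_1=0$ have pairwise disjoint images, and the others are determined by
\[
P_{z,s+\one}=P_{z,s}\gamma.
\]
This is consistent because $\gamma^m$ is the identity. Let $G$ be the network with the following connectors of length $L$.
\begin{itemize}
\item For each $z\in X\cup Y$, $s\in\Z_m^n$, and $I\subseteq[n]$, there is a \emph{vertex connector} from $P_{z,s}$ to $P_{z,s+\one_I}$, of multiplicity $2^{n-|I|}$.
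\item For each edge $e=(x,y)$ and $t\in\Z_m^n$, there is an \emph{edge connector} from $P_{y,t}$ to $P_{x,t\pi_e}$, of multiplicity $1$. Here $(t\pi_e)_i=t_{\pi_e(i)}$.
\end{itemize}
The degrees and weights of $G$ are bounded by constants, and $w(G)=O(|\mathcal E|)$. Put $\theta:=c\,m^n3^{n-1}$.

\medskip\noindent\textbf{Claim 1.} If a labelling $\sigma$ satisfies all edges, then $G$ has an assignment $b$ with $\ex(b)=\theta|X\cup Y|$.

\medskip
Define $b$ on the ports by $bP_{z,s}:=a_0\gamma^{s_{\sigma(z)}}$, which respects $P_{z,s+\one}=P_{z,s}\gamma$. On a vertex connector with $\sigma(z)\in I$, use the walk $(a_0\gamma^j,\dots,a_L\gamma^j)$ with $j=s_{\sigma(z)}$. Its excess is $c$. Every other connector has the same optimal assignment at both ends; for edge connectors this holds because $\sigma$ satisfies the edge. On these connectors use a constant walk, of excess zero. Each $z$ contributes $c\,m^n\sum_{I\ni\sigma(z)}2^{n-|I|}=\theta$, which proves the claim.

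\medskip
Now let $b$ be any assignment for $G$. Let $g_z(s,I)$ be the excess of its walk on the vertex connector for $z,s,I$. Let $(I_1,I_2,I_3)$ be an ordered partition of $[n]$, where parts may be empty. Concatenating three walks gives a twisted walk from $bP_{z,s}$ to $bP_{z,s+\one}$, so
\begin{equation}\label{eq:triple}
g_z(s,I_1)+g_z(s+\one_{I_1},I_2)+g_z(s+\one_{I_1\cup I_2},I_3)\ge c.
\end{equation}
For fixed $z$ there are $m^n3^n$ such inequalities, and each term $g_z(s,I)$ occurs $3\cdot2^{n-|I|}$ times in them. Hence the vertex connectors for $z$ contribute at least $\theta$ to $\ex(b)$. Call $z$ \emph{tight} if they contribute exactly $\theta$. In this case~\eqref{eq:triple} is always an equality.

\medskip\noindent\textbf{Claim 2.} If $z$ is tight, then there are non-negative integers $\omega_z(1),\dots,\omega_z(n)$ with sum $mc$ such that, for all $s$ and $I$,
\begin{equation}\label{eq:winding}
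\sum_{j\in\Z_m}g_z(s+j\one_I,I)=\sum_{i\in I}\omega_z(i).
\end{equation}

Write $g=g_z$. The partition $(\emptyset,\emptyset,[n])$ gives $2g(s,\emptyset)+g(s,[n])=c$. The walk for $I=[n]$ is itself twisted, so $g(s,[n])=c$ and $g(s,\emptyset)=0$. For disjoint $I,I'$, compare the partitions that begin with $I,I'$ and with $I\cup I',\emptyset$. This gives
\begin{equation}\label{eq:add}
g(s,I\cup I')=g(s,I)+g(s+\one_I,I').
\end{equation}
It follows that, for all $i\in[n]$ and $I\subseteq[n]$,
\begin{equation}\label{eq:square}
g(s,\{i\})+g(s+\one_{\{i\}},I)=g(s,I)+g(s+\one_I,\{i\}).
\end{equation}
Indeed, for $i\notin I$ both sides equal $g(s,I\cup\{i\})$. For $i\in I$ both sides equal
\[
g(s,\{i\})+g(s+\one_{\{i\}},I\setminus\{i\})+g(s+\one_I,\{i\}).
\]
Replace $s$ by $s+j\one_I$ in~\eqref{eq:square} and sum over $j\in\Z_m$. The sums of the first and last terms cancel. So the left side of~\eqref{eq:winding} is unchanged when $\one_{\{i\}}$ is added to $s$, and therefore does not depend on $s$. It is thus a non-negative integer equal to $m\,\E_s\,g(s,I)$. By~\eqref{eq:add}, this expression is additive in $I$, and for $I=[n]$ it equals $mc$. This proves the claim.

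\medskip
Call an edge \emph{good} if both its ends are tight and all its edge connectors have excess zero.

\medskip\noindent\textbf{Claim 3.} If $e=(x,y)$ is good and $\omega_x(i)>0$, then $\omega_y(\pi_e(i))>0$.

\medskip
Put $I:=\{\pi_e(i)\}$ and $I':=\pi_e^{-1}(I)$. Let $t\in\Z_m^n$ and $s:=t\pi_e$, so that $(t+\one_I)\pi_e=s+\one_{I'}$. Follow the connectors through the ports
\[
P_{x,s},\quad P_{y,t},\quad P_{y,t+\one_I},\quad P_{x,s+\one_{I'}},\quad P_{x,s+\one},
\]
traversing the first one backwards. This gives a twisted walk. Since $e$ is good, we obtain
\[
g_y(t,I)+g_x(s+\one_{I'},[n]\setminus I')\ge c=g_x(s,I')+g_x(s+\one_{I'},[n]\setminus I').
\]
Thus $g_y(t,I)\ge g_x(t\pi_e,I')$. Summing over $t=j\one_I$ for $j\in\Z_m$ and using~\eqref{eq:winding} gives $\omega_y(\pi_e(i))\ge\sum_{i'\in I'}\omega_x(i')>0$, as claimed.

\medskip
Suppose that $\ex(b)\le\theta|X\cup Y|+|\mathcal E|/(2d)$. Excesses are integers. So the number of non-tight vertices plus the number of edges with a connector of positive excess is at most $|\mathcal E|/(2d)$. Hence at least half of the edges are good. Label each tight vertex $z$ by an independent uniform element of $\{i:\omega_z(i)>0\}$, and label the other vertices arbitrarily. By Claim~2, these sets are non-empty and have at most $mc$ elements. By Claim~3, each good edge is satisfied with probability at least $1/(mc)$. So some labelling satisfies at least $|\mathcal E|/(2mc)>\eta|\mathcal E|$ edges.

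Let $u:=w(G)-C+\theta|X\cup Y|$, with $C$ from~\eqref{eq:network}. We have shown that the two cases of Theorem~\ref{thm:LC} give $\res(G)\le u$ and $\res(G)\ge u+|\mathcal E|/(2d)$, respectively. The latter bound is at least $u+2\varepsilon w(G)$ for a constant $\varepsilon>0$. Apply Theorem~\ref{thm:weights} to $G$ with $\delta=\varepsilon$. The resulting digraph $G'$ has bounded degree, and satisfies $\res(G')\le\rho u$ in the first case and $\res(G')\ge\rho u+\varepsilon|E(G')|$ in the second.
\end{proof}

\section{Queries without twists}\label{sec:notwist}

This section proves the following statement.

\begin{proposition}\label{prop:notwist}
Suppose that $\mu$ has no twist.
\begin{enumerate}
\item If a single arc between two distinct vertices is $\mu$-free, then all oriented graphs are $\mu$-free.
\item If the digon is $\mu$-free, then all loopless digraphs are $\mu$-free.
\end{enumerate}
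\end{proposition}

\subsection{Solvable groups of automorphisms}

We first pass from one automorphism to a solvable group.

\begin{lemma}\label{lem:solvable}
Suppose that $\mu$ has no twist, and let $\Gamma$ be a solvable group of automorphisms of a weighted digraph $J$. Then $J$ has an optimal assignment $a$ with $a\sim a\gamma$ for all $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
We use induction on $|\Gamma|$. The statement holds for the trivial group. Otherwise, there are a proper normal subgroup $\Gamma_0$ and an element $\gamma$ that together generate $\Gamma$. By induction, there is an optimal assignment $a_0$ with a walk of excess zero to $a_0\nu$ for each $\nu\in\Gamma_0$. By repeating entries, we give these walks a common length $L\ge3$.

Let $J'$ be the network with $U=V(J)$ whose ports are the elements of $\Gamma$, with one connector of multiplicity $1$ from $g$ to $\nu g$ for each $g\in\Gamma$ and $\nu\in\Gamma_0$. Composing the chosen walks with $g$ extends $a_0$ to an assignment of excess zero for $J'$. By~\eqref{eq:network}, every optimal assignment for $J'$ has excess zero. Its restriction $a$ to $V(J)$ is therefore optimal for $J$ and satisfies $a\sim a\nu$ for all $\nu\in\Gamma_0$.

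The map $\gamma$ extends to an automorphism $\gamma'$ of $J'$. It sends the connector from $g$ to $\nu g$, layer by layer, to the connector from $\gamma g$ to $\gamma\nu g=(\gamma\nu\gamma^{-1})\gamma g$. As $(J',\gamma')$ is not a twist, there is an optimal assignment $b$ for $J'$ with $b\sim b\gamma'$. Let $a$ be its restriction to $V(J)$.

A step of excess zero for $J'$ restricts to a step of excess zero for $J$. Indeed, each mixture of the two restrictions extends to a mixture for $J'$. This mixture is optimal, and hence so is its restriction. It follows that $a\sim a\gamma$.

Finally, $a\sim ag$ and $a\sim ah$ imply $a\sim ah\sim agh$. So $\{g\in\Gamma:a\sim ag\}$ is a subgroup of the finite group $\Gamma$. It contains $\Gamma_0$ and $\gamma$, and thus equals $\Gamma$.
\end{proof}

A set of links is a \emph{matching} if its members are pairwise disjoint.

\begin{lemma}\label{lem:matching}
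Under the assumptions of Lemma~\ref{lem:solvable}, $J$ has an optimal assignment $a$ such that $k_a$ is constant on every $\Gamma$-orbit of links that is a matching.
\end{lemma}

\begin{proof}
Let $O_1,\dots,O_r$ be the orbits of links, and let $B:=|E(J)|+1$. Obtain $J^*$ from $J$ by changing the weight of each $e\in O_i$ to $B^rw(e)+B^{i-1}$. Then
\[
\val_{J^*}(a)=B^r\val_J(a)+\sum_{i=1}^rB^{i-1}\sum_{e\in O_i}k_a(e),
\]
and each inner sum is less than $B$. So all optimal assignments for $J^*$ are optimal for $J$, and they all have the same sum $\sum_{e\in O_i}k_a(e)$ for each $i$.

Suppose that $O_i$ is a matching. If two optimal assignments for $J^*$ with the same target differ at one vertex, then their counts differ on at most one link of $O_i$. As the sums are equal, the counts agree on all of $O_i$. A step of excess zero can be carried out one vertex at a time through optimal mixtures. Hence $a\sim b$ for $J^*$ implies that $k_a$ and $k_b$ agree on $O_i$.

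Now apply Lemma~\ref{lem:solvable} to $J^*$ and $\Gamma$. The resulting assignment satisfies $k_a(e)=k_{a\gamma}(e)=k_a(\gamma e)$ for all $e\in O_i$ and $\gamma\in\Gamma$.
\end{proof}

\subsection{Cayley digraphs over finite fields}

Let $\F$ be a field with $q$ elements, and let $\Lambda$ be a subgroup of its multiplicative group. Let $J_\Lambda$ be the digraph on $\F$, with unit weights, that has an arc $(x,y)$ whenever $y-x\in\Lambda$. Let $\kappa$ be $\opt(J_\Lambda)$ divided by the number of links of $J_\Lambda$.

\begin{lemma}\label{lem:affine}
Suppose that $\mu$ has no twist. There are a $\mu$-free spanning subgraph $S$ of $J_\Lambda[\Lambda]$ and a function $K\colon\Lambda^2\to\{0,1,2\}$ with the following properties.
\begin{enumerate}
\item[(a)] If $d=y-x\in\Lambda$, then $S$ has exactly $K(\lambda/d,\lambda'/d)$ arcs between $(x,\lambda)$ and $(y,\lambda')$.
\item[(b)] There are $f,g\colon\Lambda\to\Z$ with $K(\lambda,\lambda')=f(\lambda)+g(\lambda')$.
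\item[(c)] The average value of $K$ is $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the solvable group of maps $x\mapsto\alpha x+\beta$ with $\alpha\in\Lambda$ and $\beta\in\F$. It acts by automorphisms on $J_\Lambda[\Lambda\times[3]]$ through
\[
(x,\lambda,i)\mapsto(\alpha x+\beta,\alpha\lambda,i).
\]
We call $i$ the \emph{level} of the vertex. The action preserves levels, and only the identity fixes a vertex. So the orbit of a link between different levels is a matching. By Lemma~\ref{lem:matching}, there is an optimal assignment $a$ such that $k_a$ is $\Gamma$-invariant on these links.

Consider a link whose ends both have level $i$, and let $\{i,j,j'\}=[3]$. Apply~\eqref{eq:rect} to the first end and its copy on level $j$, and to the second end and its copy on level $j'$. This expresses the count on our link through the counts on three links between different levels. The same identity holds for the images of these four links under any element of $\Gamma$. Hence $k_a$ is $\Gamma$-invariant on all links.

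Identify level $1$ with $J_\Lambda[\Lambda]$. Let $S$ consist of the kept arcs on this level, and let $K(\lambda,\lambda')$ be the number of its arcs between $(0,\lambda)$ and $(1,\lambda')$. The affine map with $\alpha=d$ and $\beta=x$ sends $(0,\lambda/d)$ and $(1,\lambda'/d)$ to $(x,\lambda)$ and $(y,\lambda')$, which gives~(a). By~\eqref{eq:rect}, we have $K(\lambda,\lambda')=K(\lambda,1)+K(1,\lambda')-K(1,1)$, which gives~(b). By Lemma~\ref{lem:blowup}, the restriction of $a$ to level $1$ is optimal, so $S$ has $|\Lambda|^2\opt(J_\Lambda)$ arcs. By~(a), exactly $\sum_{\lambda,\lambda'}K(\lambda,\lambda')$ of them lie over each link of $J_\Lambda$. This gives~(c).
\end{proof}

To find subgraphs of $S$ we use a counting lemma. For an oriented graph $D$, a finite set $Z$, and a function $M\colon Z^2\to[0,1]$, put
\[
t(D,M):=\E_{h\colon V(D)\to Z}\prod_{(u,v)\in E(D)}M(h(u),h(v)).
\]

\begin{lemma}\label{lem:count}
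Let $\varphi\colon\Lambda^2\to[0,1]$. Define $M$ on $(\F\times\Lambda)^2$ and $M_0$ on $\Lambda^2$ by
\[
M((x,\lambda),(y,\lambda')):=
\begin{cases}\varphi(\lambda/d,\lambda'/d)&\text{if }d=y-x\in\Lambda,\\0&\text{otherwise,}\end{cases}
\qquad
M_0(\lambda,\lambda'):=\frac1q\sum_{d\in\Lambda}\varphi(\lambda/d,\lambda'/d).
\]
Then $|t(D,M)-t(D,M_0)|\le|E(D)|\,|\Lambda|^{-1/2}$ for every oriented graph $D$.
\end{lemma}

\begin{proof}
Let $\psi$ be a non-trivial additive character of $\F$. For $\xi\in\F$, put
\[
M_\xi(\lambda,\lambda'):=\frac1q\sum_{d\in\Lambda}\varphi(\lambda/d,\lambda'/d)\psi(-\xi d).
\]
Then $M((x,\lambda),(y,\lambda'))=\sum_\xi M_\xi(\lambda,\lambda')\psi(\xi(y-x))$. We use $L^2$-norms with respect to uniform probability measures. Parseval's identity gives $\sum_\xi\|M_\xi\|^2\le1$. For $\alpha\in\Lambda$, substituting $\alpha d$ for the summation variable gives $M_{\alpha\xi}(\lambda,\lambda')=M_\xi(\alpha\lambda,\alpha\lambda')$. So $\|M_{\alpha\xi}\|=\|M_\xi\|$, and therefore $\|M_\xi\|\le|\Lambda|^{-1/2}$ for $\xi\ne0$.

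View $M_0$ as a function on $(\F\times\Lambda)^2$ that ignores $x$ and $y$; this does not change $t(D,M_0)$. Let $f,g\colon\F\times\Lambda\to[0,1]$. Put $f_\xi(\lambda):=\E_xf(x,\lambda)\psi(-\xi x)$, and define $g_\xi$ likewise. By the Cauchy--Schwarz inequality and Parseval's identity,
\begin{align*}
\bigl|\E_{p,p'}\,f(p)g(p')(M-M_0)(p,p')\bigr|
&=\Bigl|\sum_{\xi\ne0}\E_{\lambda,\lambda'}\,M_\xi(\lambda,\lambda')f_\xi(\lambda)g_{-\xi}(\lambda')\Bigr|\\
&\le|\Lambda|^{-1/2}\sum_\xi\|f_\xi\|\,\|g_{-\xi}\|\le|\Lambda|^{-1/2}.
\end{align*}
Now replace $M$ by $M_0$ in $t(D,M)$, one arc $(u,v)$ at a time. No other arc of $D$ joins $u$ and $v$. So, once the images of the other vertices are fixed, the product of the remaining factors has the form $f(h(u))g(h(v))$ with $f,g$ as above. Each replacement thus changes the expectation by at most $|\Lambda|^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:notwist}]
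(1) Let $D$ be an oriented graph. Let $q$ be a large odd power of $3$, and let $\Lambda$ be the group of non-zero squares. As $q\equiv3\pmod4$, we have $-1\notin\Lambda$, and $J_\Lambda$ is the Paley tournament. A uniformly random map to a single arc keeps each arc with probability $1/4$, so $\kappa\ge1/4$.

Take $S$ and $K$ from Lemma~\ref{lem:affine}. There are no digons, so $K$ has values in $\{0,1\}$. For $\varphi=K$, the function $M$ of Lemma~\ref{lem:count} is the indicator function of $E(S)$. When $d$ runs through $\Lambda$, so do $\lambda/d$ and $\lambda'/d$. Hence~(b) and~(c) give
\[
M_0(\lambda,\lambda')=\frac{|\Lambda|}{q}\,\kappa\ge\frac1{12}\qquad\text{for all }\lambda,\lambda'\in\Lambda.
\]
By Lemma~\ref{lem:count}, $t(D,M)\ge12^{-|E(D)|}-|E(D)|\,|\Lambda|^{-1/2}$, which is positive for large $q$. So $D$ has a homomorphism to $S$ and is $\mu$-free.

\medskip
(2) Let $r\ge2$. Let $q$ be a large power of $2$, and let $\Lambda=\F\setminus\{0\}$. Any two vertices of $J_\Lambda$ form a digon. Mapping half of them to each vertex of a digon keeps $q^2/2$ arcs. There are $q(q-1)/2$ links, so $\kappa>1$.

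Take $S$ and $K$ from Lemma~\ref{lem:affine}. Since $-1=1$ in $\F$, applying~(a) to $(x,y)=(0,1)$ and to $(x,y)=(1,0)$ shows that $K$ is symmetric. With~(b), this gives
\[
2K(\lambda,\lambda')=K(\lambda,\lambda)+K(\lambda',\lambda').
\]
So the values $K(\lambda,\lambda)$ all have the same parity, and by~(c) their average is $\kappa>1$. They therefore lie in $\{0,2\}$, and the set $A:=\{\lambda:K(\lambda,\lambda)=2\}$ has more than $|\Lambda|/2$ elements. On $A\times A$, the function $K$ equals $2$.

Apply Lemma~\ref{lem:count} with $\varphi$ the indicator function of $A\times A$. By~(a), $M(p,p')=1$ implies that $p$ and $p'$ form a digon in $S$. Let $D$ be a tournament on $[r]$. For independent uniform $\lambda_1,\dots,\lambda_r\in\Lambda$, put
\[
Z:=\frac1q\,\bigl|\{d\in\Lambda:\lambda_i/d\in A\text{ for all }i\in[r]\}\bigr|.
\]
Then $M_0(\lambda_i,\lambda_j)\ge Z$ for all $i,j$, and $\E Z=\frac{|\Lambda|}{q}(|A|/|\Lambda|)^r\ge2^{-r-1}$. By Jensen's inequality,
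\[
t(D,M_0)\ge\E\bigl[Z^{\binom r2}\bigr]\ge2^{-(r+1)\binom r2}.
\]
This bound does not depend on $q$, so $t(D,M)>0$ for large $q$. Thus $S$ has $r$ vertices that are pairwise joined by digons. It follows that every loopless digraph with at most $r$ vertices is $\mu$-free.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:easy}, the four queries in item~1 are tractable and have no twist, so the two items exclude each other. If $\mu$ has a twist, then item~2 holds by Theorem~\ref{thm:twist}. Suppose that $\mu$ has no twist. We show that it is one of the four queries.

If a single loop is $\mu$-free, then all digraphs are, and $\mu=\bot$. Otherwise every digraph with a loop satisfies $\mu$. If the digon is $\mu$-free, then all loopless digraphs are $\mu$-free by Proposition~\ref{prop:notwist}(2), and $\mu=\mu_\ell$. Otherwise every digraph with a loop or a digon satisfies $\mu$. If a single arc is $\mu$-free, then all oriented graphs are $\mu$-free by Proposition~\ref{prop:notwist}(1), and $\mu=\mu_c$. In the remaining case, every digraph with an arc satisfies $\mu$. Digraphs without arcs are $\mu$-free, so $\mu=\mu_e$.
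\end{proof}

\end{document}
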